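\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\bT}{\bar T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}

\title[Half of the Bismut K\"ahler-like condition]{Hermitian manifolds satisfying half of the Bismut K\"ahler-like condition, and the pluriclosed flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
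\keywords{Bismut connection, curvature, Hermitian metric, pluriclosed flow}
\subjclass[2020]{53C55; 53C05; 53E30}

\begin{document}

\begin{abstract}
The Bismut K\"ahler-like condition consists of the symmetry $R^B_{i\bar jk\bar l}=R^B_{k\bar ji\bar l}$ and of the vanishing of the $(2,0)$-part of $R^B$. We prove that on a compact manifold the first condition implies the second if the metric is Gauduchon or SKT, and with no assumption on the metric in complex dimension at most three. We also determine, in every dimension, the Bismut K\"ahler-like metrics on a compact manifold which remain Bismut K\"ahler-like along the pluriclosed flow.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(X,J,g)$ carries exactly one Hermitian connection whose torsion is a $3$-form $H$, the Bismut connection $\nabla^B$ \cite{bismut}. The metric is \emph{SKT}, or \emph{pluriclosed}, when $dH=0$. Following \cite{aouv}, it is \emph{Bismut K\"ahler-like} when the curvature $R^B$ has all the symmetries of a K\"ahler curvature tensor. This means that
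\begin{align}
R^B(x,\bar y,z,\bar w)&=R^B(z,\bar y,x,\bar w),\label{sym}\\
R^B(x,y,z,\bar w)&=0\label{type}
\end{align}
for all vectors $x,y,z,w$ of type $(1,0)$. These are the two halves, of types $(2,2)$ and $(3,1)$, of the first Bianchi identity. The second one is known as the type condition.

Fino and Tardini \cite[Theorem A]{ft} proved that a Hermitian metric on a complex surface is Vaisman if and only if it is SKT and $\nabla^B$ satisfies the first Bianchi identity. Zhao and Zheng \cite{zz} showed that in any dimension \eqref{sym} and \eqref{type} together are equivalent to $dH=0$ and $\nabla^BH=0$. Their later curvature characterization of parallel torsion \cite{zz2} also includes \eqref{type} among its conditions. The role of \eqref{type} is to make the torsion parallel in the $(1,0)$-directions from the start. Our first result is that on compact manifolds this need not be assumed.

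\begin{theoremA}
Let $(X,J,g)$ be a compact Hermitian manifold of complex dimension $n$ satisfying \eqref{sym}. Suppose that $g$ is Gauduchon, or that $g$ is SKT, or that $n\le3$. Then \eqref{type} holds. Thus $g$ is Bismut K\"ahler-like, it is SKT, and $\nabla^BH=0$.
\end{theoremA}

In particular, a metric on a compact complex surface is Vaisman if and only if it satisfies \eqref{sym}. For locally conformally K\"ahler surfaces \eqref{sym} is the pluricanonical condition, and in that case the statement is due to A.~and S.~Moroianu \cite{mm}. We use their idea of a Laplacian along the Lee directions in Proposition \ref{prop:lee}. From \cite{zz} we take the plan of treating the Lee form first and the whole torsion afterwards.

In Section \ref{sect:examples} we show that compactness cannot be dropped, and that \eqref{type} does not imply \eqref{sym}, even on compact SKT threefolds. We do not know whether the assumption on $g$ in Theorem A can be removed when $n\ge4$.

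The SKT condition is preserved by the pluriclosed flow of Streets and Tian \cite{st}. By \cite[Theorem B]{ft}, on a compact surface the flow also preserves the Vaisman condition if the initial scalar curvature is constant. Barbaro, Pediconi and Tardini \cite{bpt-flow} proved the converse, and asked what happens for Bismut K\"ahler-like metrics in higher dimension. The last section answers this question. We write $\Ric$ for the Riemannian Ricci tensor, and $H^2(x,y)=\sum_{a,b} H(x,\epsilon_a,\epsilon_b)H(y,\epsilon_a,\epsilon_b)$ for a real orthonormal frame $\{\epsilon_a\}$.

\begin{theoremB}
Let $\omega_t$, $t\in[0,t_{\max})$, be the pluriclosed flow on a compact complex manifold, starting from a Bismut K\"ahler-like metric $\omega_0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\omega_t$ is Bismut K\"ahler-like for every $t$;
\item[(ii)] $\omega_{t_j}$ satisfies \eqref{sym} for some sequence of positive times $t_j\to0$;
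\item[(iii)] the function $\langle\Ric,H^2\rangle$ of $\omega_0$ is constant.
\end{enumerate}
They hold in particular if $\omega_0$ has constant scalar curvature.
\end{theoremB}

On a non-K\"ahler Vaisman surface $\langle\Ric,H^2\rangle$ is a positive constant times the scalar curvature, so Theorem B contains the two results just mentioned.

\section{Preliminaries}

All manifolds are connected. We write $\nabla$, $T$, $R$ for the Bismut connection, its torsion and its curvature, so that $H=g(T(\cdot,\cdot),\cdot)$ and $R(x,y,z,u)=g(R(x,y)z,u)$. The fundamental form is $\omega=g(J\cdot,\cdot)$, and the Lee form $\theta$ is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. The metric is \emph{Gauduchon} if $d^*\theta=0$. On a surface it is \emph{Vaisman} if $\nabla^{LC}\theta=0$, where we allow $\theta=0$. The form $H=\pm d^c\omega$ has type $(2,1)+(1,2)$.

Let $\mathfrak S$ be the cyclic sum over $x,y,z$, and consider the $4$-form
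$$\sigma(x,y,z,u)=\mathfrak S\, g(T(x,y),T(z,u)).$$
We shall use the following standard identities (see \cite[(3.20), (3.21)]{ip} for the first two):
\begin{align}
dH(x,y,z,u)&=\mathfrak S(\nabla_xH)(y,z,u)-(\nabla_uH)(x,y,z)+2\sigma(x,y,z,u),\label{dH}\\
\mathfrak S R(x,y,z,u)&=\mathfrak S(\nabla_xH)(y,z,u)+\sigma(x,y,z,u),\label{bianchi}\\
\nabla^2_{x,y}-\nabla^2_{y,x}&=R(x,y)-\nabla_{T(x,y)}.\label{ricci}
\end{align}

Extend $g$ complex bilinearly and let $\{e_i\}$ be a local unitary frame of $T^{1,0}X$. Repeated indices are summed, and norms are sums over all values of the indices. Put $T_{ij}^k=H(e_i,e_j,\bar e_k)$ and $\bT_k^{ij}=\overline{T_{ij}^k}=H(e_k,\bar e_i,\bar e_j)$. Then
\begin{equation}\label{torsion}
T(e_i,e_j)=T_{ij}^re_r,\qquad T(e_i,\bar e_j)=\bT_i^{jr}e_r-T_{ir}^j\bar e_r .
\end{equation}
Up to conjugation, the only components of $\sigma$ are
\begin{align*}
P_{ij}^{kl}:=\sigma_{ij\bar k\bar l}&=T_{ij}^r\bT_r^{kl}-T_{ir}^k\bT_j^{rl}-T_{ir}^l\bT_j^{kr}+T_{jr}^k\bT_i^{rl}+T_{jr}^l\bT_i^{kr},\\
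Q_{ijk}^l:=\sigma_{ijk\bar l}&=T_{ij}^rT_{rk}^l+T_{jk}^rT_{ri}^l+T_{ki}^rT_{rj}^l .
\end{align*}
The next lemma separates the contributions of \eqref{sym} and \eqref{type} to \cite[Lemma 6]{zz}.

\begin{lemma}\label{lem:basic}
Every Hermitian metric satisfies
\begin{gather}
\nabla_iT_{jk}^l+\nabla_jT_{ki}^l+\nabla_kT_{ij}^l=-2Q_{ijk}^l,\label{cyc}\\
R_{ijk\bar l}=-\nabla_kT_{ij}^l-Q_{ijk}^l .\label{R20}
\end{gather}
Condition \eqref{sym} is equivalent to
\begin{equation}\label{main}
\nabla_{\bar k}T_{ij}^l=\nabla_i\bT_j^{kl}=-\tfrac13P_{ij}^{kl}.
\end{equation}
If it holds, then $g$ is SKT if and only if $P=0$.
\end{lemma}

\begin{proof}
Evaluating \eqref{bianchi} on $(e_i,e_j,\bar e_l,e_k)$ gives $R_{ijk\bar l}=\nabla_iT_{jk}^l+\nabla_jT_{ki}^l+Q_{ijk}^l$. Compare the cyclic sum of this with \eqref{bianchi} on $(e_i,e_j,e_k,\bar e_l)$. We get \eqref{cyc}, and then \eqref{R20}. On $(e_i,e_j,\bar e_k,\bar e_l)$, identity \eqref{bianchi} reads
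$$R_{j\bar ki\bar l}-R_{i\bar kj\bar l}=\nabla_i\bT_j^{kl}-\nabla_j\bT_i^{kl}+\nabla_{\bar k}T_{ij}^l+P_{ij}^{kl}.$$
So \eqref{main} implies \eqref{sym}. Conversely, \eqref{sym} forces $\alpha=\nabla_{\bar k}T_{ij}^l$ to be skew in $k,l$. By conjugation $\beta=\nabla_i\bT_j^{kl}$ is skew in $i,j$. The identity and its conjugate become $2\beta+\alpha+P=0$ and $2\alpha+\beta+P=0$, which gives \eqref{main}. Finally, $dH$ has type $(2,2)$, and \eqref{dH} gives $dH_{ij\bar k\bar l}=\frac23P_{ij}^{kl}$.
\end{proof}

Conjugating \eqref{sym} shows that $R_{i\bar jk\bar l}$ is then symmetric in $j,l$ as well.

We introduce the tensors
\begin{gather*}
\eta_i=T_{ir}^r,\qquad V^i=\overline{\eta_i},\qquad \psi_{ij}=\eta_rT_{ij}^r,\qquad h_{ij}=\nabla_i\eta_j,\qquad w_{ij}=h_{ij}-h_{ji},\\
\phi_j^k=V^rT_{rj}^k,\qquad A_j^k=T_{jr}^s\bT_s^{kr},\qquad B_j^k=T_{rs}^k\bT_j^{rs},\qquad S_j^k=P_{jr}^{kr},
\end{gather*}
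and the functions
$$p=\tr(S\phi),\qquad \kappa=2\tr(A\phi)-\tr(B\phi).$$
Up to sign $\eta=\theta^{1,0}$. The endomorphisms $A,B,S$ are Hermitian, and $(\phi^*)_j^k=\eta_r\bT_j^{rk}$. Substituting the formulas for $P$ and $Q$, and using that $T_{ir}^sT_{js}^r$ is symmetric in $i,j$, one finds
\begin{gather}
S=\phi+\phi^*-B,\qquad \tr S=2|\eta|^2-|T|^2,\qquad \eta_kS_j^kV^j=-|\psi|^2,\label{algS}\\
Q_{ijr}^r=\psi_{ij},\qquad \bT_l^{ij}V^rQ_{rij}^l=\kappa=-T_{ij}^lV^rP_{rl}^{ij}.\label{algk}
\end{gather}
The trace of \eqref{cyc} is
\begin{equation}\label{divT}
\nabla_rT_{ij}^r=-w_{ij}-2\psi_{ij},
\end{equation}
and under \eqref{sym} the traces of \eqref{main} are
\begin{equation}\label{nablaV}
\nabla_jV^k=\nabla_r\bT_j^{rk}=-\tfrac13S_j^k .
\end{equation}
Since the torsion is totally skew, the Riemannian divergence of a $(1,0)$-vector field $W$ is $\nabla_iW^i$. Hence a metric satisfying \eqref{sym} is Gauduchon if and only if $\tr S=0$. By Lemma \ref{lem:basic} this is the case if it is SKT.

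\section{The Bismut K\"ahler-like condition}

Throughout this section $(X,J,g)$ is compact and satisfies \eqref{sym}. We write $f\simeq f'$ when two functions have the same integral over $X$. We first prove that $\sigma=0$, by integral identities, and then that the torsion is parallel.

\subsection{The SKT condition}

\begin{prop}\label{prop:int}
The integrals of $p$ and $\kappa$ are real, and
\begin{align}
|S|^2+(|\eta|^2+|T|^2)\tr S&\simeq 3p+3|\psi|^2,\label{I1}\\
|S|^2+3|T|^2\tr S&\simeq 6p-6\kappa,\label{I2}\\
|S|^2&\simeq 4|\psi|^2+\kappa,\label{I3}\\
|w|^2&\simeq 2p.\label{I4}
\end{align}
Moreover,
\begin{equation}\label{ineq}
\frac12\int_X|\psi|^2\le\int_Xp\le2\int_X|\psi|^2 .
\end{equation}
\end{prop}

\begin{proof}
Set
$$u_1=\bT_l^{ij}V^r\nabla_rT_{ij}^l,\qquad u_2=V^iV^jh_{ij},\qquad u_3=\bar\psi^{ij}h_{ji},$$
where $\bar\psi^{ij}=V^k\bT_k^{ij}$. Integrate the divergences of $|T|^2V$, $|\eta|^2V$ and $\eta_i\bar\psi^{ij}e_j$. By \eqref{main}, \eqref{algS}, \eqref{algk} and \eqref{nablaV},
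\begin{equation}\label{u}
3u_1\simeq|T|^2\tr S-\kappa,\qquad 3u_2\simeq|\eta|^2\tr S-|\psi|^2,\qquad 3u_3\simeq\bar p+|\psi|^2 .
\end{equation}

By \eqref{ricci} and \eqref{R20},
\begin{equation}\label{comm}
(\nabla_i\nabla_j-\nabla_j\nabla_i)V^l=-V^k\nabla_kT_{ij}^l-V^kQ_{kij}^l+\tfrac13T_{ij}^rS_r^l .
\end{equation}
Take $l=j$, contract with $V^i$ and integrate the left-hand side by parts:
\begin{equation}\label{gamma}
\tfrac19\big(|S|^2-(\tr S)^2\big)\simeq-u_2+\tfrac13p .
\end{equation}
With \eqref{u} and $\tr S=2|\eta|^2-|T|^2$ this is \eqref{I1}. It follows that $\int p$ is real, so $\tr(BS)=p+\bar p-|S|^2\simeq2p-|S|^2$.

Next contract \eqref{comm} with $\bT_l^{ij}$. Integrating by parts,
$$-\tfrac29|S|^2\simeq-u_1-\kappa+\tfrac13\tr(BS).$$
This is \eqref{I2}, and it shows that $\int\kappa$ is real.

By \eqref{divT} we have $\bar\psi^{ij}\nabla_rT_{ij}^r=2u_3-2|\psi|^2\simeq\frac23p-\frac43|\psi|^2$. On the other hand,
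$$\bar\psi^{ij}\nabla_rT_{ij}^r\simeq-T_{ij}^r\nabla_r(V^k\bT_k^{ij})=\tfrac13\tr(BS)+\tfrac13\kappa .$$
Comparing the two gives \eqref{I3}.

Since $\bar w^{ij}=\nabla_{\bar i}V^j-\nabla_{\bar j}V^i$, we have
$$|w|^2\simeq-2\eta_j(\nabla_i\nabla_{\bar i}V^j-\nabla_i\nabla_{\bar j}V^i).$$
Commute the derivatives in both terms. The curvature contributes $(R_{i\bar ik\bar j}-R_{i\bar jk\bar i})V^k$, which vanishes by \eqref{sym}. Using \eqref{torsion}, and in particular $T(e_i,\bar e_i)=\bar V-V$, we obtain
\begin{align*}
-\tfrac12|w|^2\simeq{}&\eta_j(\nabla_{\bar i}\nabla_iV^j-\nabla_{\bar j}\nabla_iV^i)+\eta_j(\nabla_VV^j-\nabla_{\bar V}V^j)\\
&+\eta_j(\bT_i^{jr}\nabla_rV^i-T_{ir}^j\nabla_{\bar r}V^i)\\
\simeq{}&-\tfrac19\big(|S|^2-(\tr S)^2\big)+\big(\tfrac13|\psi|^2-\bar u_2\big)-\big(\tfrac13\bar p+\bar u_3\big).
\end{align*}
By \eqref{gamma} and \eqref{u} the last line is $\simeq-p$. This proves \eqref{I4}.

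Finally $\bar\psi^{ij}w_{ij}=-2u_3$, so
$$|w+\psi|^2\simeq\tfrac13(2p-|\psi|^2),\qquad |w+2\psi|^2\simeq\tfrac13(4|\psi|^2-2p),$$
and \eqref{ineq} follows.
\end{proof}

\begin{prop}\label{prop:S}
If $g$ is Gauduchon, or if $n=3$, then $\psi=0$, $w=0$, $S=0$ and $\kappa\simeq0$.
\end{prop}

\begin{proof}
Let $\tr S=0$. Then \eqref{I1} gives $|S|^2\simeq3p+3|\psi|^2$, while \eqref{I2} and \eqref{I3} give $7|S|^2\simeq6p+24|\psi|^2$. Hence $p\simeq\frac15|\psi|^2$. By \eqref{ineq}, $\psi=0$ and $p\simeq0$. The other claims follow from \eqref{I1}, \eqref{I3} and \eqref{I4}.

Let $n=3$. We claim that, pointwise,
\begin{equation}\label{n3}
\kappa=|\psi|^2,\qquad |\eta|^2\tr S=2p-|\psi|^2 .
\end{equation}
Choose the frame so that $\eta_1=\eta_2=0$ and $\eta_3=\ell\ge0$. Put $m_1=T(e_2,e_3)$, $m_2=T(e_3,e_1)$, $m_3=T(e_1,e_2)$ and write $m_d=M^{dc}e_c$. Then $M^{13}=M^{31}$, $M^{23}=M^{32}$ and $M^{21}-M^{12}=\ell$. So $(\psi_{23},\psi_{31},\psi_{12})$ are the components of $\ell m_3$. By \eqref{algk}, $Q_{123}^ce_c=\ell m_3$ and $\kappa=2\ell^2|m_3|^2=|\psi|^2$.

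Further, $\phi e_1=\ell m_2$, $\phi e_2=-\ell m_1$ and $\phi e_3=0$. With $\Delta=M^{11}M^{22}-M^{12}M^{21}$ we get $\tr\phi^2=\ell^4-2\ell^2\Delta$ and
\begin{align*}
\tr(B\phi)&=2\ell\,(M^{d1}M^{2c}-M^{d2}M^{1c})\overline{M^{dc}}\\
&=2\ell\,(M^{1d}M^{2c}-M^{2d}M^{1c})\overline{M^{dc}}+2|\phi|^2=-2\ell^2\Delta+2|\phi|^2 .
\end{align*}
Therefore $p=\tr\phi^2+|\phi|^2-\tr(B\phi)=\ell^4-|\phi|^2$. Since $\ell^2|T|^2=2|\phi|^2+|\psi|^2$, the claim follows.

Now \eqref{I3} gives $|S|^2\simeq5|\psi|^2$, and \eqref{I2} gives $|T|^2\tr S\simeq2p-\frac{11}3|\psi|^2$. Inserting these and \eqref{n3} in \eqref{I1} yields $p\simeq\frac83|\psi|^2$. By \eqref{ineq} we have again $\psi=0$ and $p\simeq0$. Hence $S=0$, $w=0$ and $\kappa=0$.
\end{proof}

\begin{prop}\label{prop:sigma}
If $S=0$, $\psi=0$ and $\kappa\simeq0$, then $\sigma=0$. In particular $g$ is SKT.
\end{prop}

\begin{proof}
Put
$$q_1=P_{ij}^{kl}T_{kl}^r\bT_r^{ij},\qquad q_2=P_{rj}^{kl}T_{ik}^r\bT_l^{ij},\qquad u_4=\bT_l^{ir}\bT_r^{jk}\nabla_iT_{jk}^l .$$
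Expanding one factor of $|P|^2=P_{kl}^{ij}P_{ij}^{kl}$ gives $|P|^2=q_1+4q_2$. By \eqref{nablaV} we have $\nabla_r\bT_j^{rk}=0$, so integration by parts gives $3u_4\simeq q_1$. We derive two relations between $q_1$ and $q_2$.

First, $\bT_l^{ij}(\nabla_i\nabla_k-\nabla_k\nabla_i)\bT_j^{kl}\simeq\nabla_k\bT_l^{ij}\,\nabla_i\bT_j^{kl}=\frac19|P|^2$. By \eqref{ricci} the left-hand side equals
\begin{equation}\label{beta}
\bT_l^{ij}\big(R_{ikr\bar k}\bT_j^{rl}+R_{ikr\bar l}\bT_j^{kr}-R_{ikj\bar r}\bT_r^{kl}\big)+\tfrac13q_2 .
\end{equation}
Here $R_{ikr\bar k}=-h_{ri}$, because $\psi=0$. So the first term is
$$-h_{ri}\bT_l^{ij}\bT_j^{rl}\simeq-\tfrac13\eta_iP_{rl}^{ij}\bT_j^{rl}=\tfrac13\bar\kappa\simeq0 .$$
From \eqref{cyc} and \eqref{R20} we have $R_{ikr\bar l}-R_{irk\bar l}=\nabla_iT_{kr}^l$. Hence the second and third terms of \eqref{beta} are each equal to $\frac12u_4$. We conclude that $|P|^2\simeq3q_1+3q_2$, that is,
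\begin{equation}\label{q1}
q_2\simeq2q_1 .
\end{equation}

Second, let $E_{ijk}^l=T_{ij}^rT_{rk}^l$, so that $Q$ is the cyclic sum of $E$. Contract \eqref{cyc} with $\bT_l^{ir}\bT_r^{jk}=-\overline{E_{jki}^l}$:
$$u_4+2\bT_l^{ir}\bT_r^{jk}\nabla_jT_{ki}^l=\tfrac23|Q|^2 .$$
The second term is $\simeq\frac23\bT_r^{jk}T_{ki}^lP_{jl}^{ir}=\frac23q_2$. Thus $q_1+2q_2\simeq2|Q|^2$. In terms of the real number $\tau=E_{ijk}^l\overline{E_{jki}^l}$ we have
$$|Q|^2=3\tr(AB)+6\tau,\qquad q_1=|B|^2+4\tau .$$
As $B=\phi+\phi^*$, this gives $2|Q|^2-3q_1=3\tr\big(B(2A-B)\big)=3(\kappa+\bar\kappa)\simeq0$. Therefore $q_2\simeq q_1$.

Together with \eqref{q1} this shows that $q_1\simeq q_2\simeq0$. So $P=0$ and $Q=0$.
\end{proof}

\subsection{Parallelism of the torsion}

When $\sigma=0$, the torsion is a Lie bracket on each tangent space, and $g$ is an invariant inner product. We write $\ad_x=T(x,\cdot)$ and $\fb=T^{1,0}X$. By \eqref{torsion}, $\fb$ is a subalgebra. The following lemma is pointwise.

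\begin{lemma}\label{lem:lie}
Suppose $\sigma=0$. Then $T(V,\bar y)$ has type $(0,1)$ for $y\in\fb$, we have $T(V,\bar V)=0$, and $\phi$ is a normal derivation of $\fb$. Let $\fa=\ker\phi$ and $\fn=\operatorname{im}\phi$. Then $T(\fb,\fb)\subset\fn$, and $\fa\oplus\bar\fa$ is the complexification of a maximal abelian subalgebra $\ft$. Moreover $\fn=\bigoplus_\alpha L_\alpha$ is a sum of one-dimensional root spaces of $\ft$, and these roots have distinct non-zero restrictions to $\bar\fa$.
\end{lemma}

\begin{proof}
By \eqref{algk}, $\psi=0$. With \eqref{torsion} this gives the first two claims. So $\ad_V$ and $\ad_{\bar V}$ commute and preserve $\fb$, where they act as $\phi$ and $-\phi^*$. Hence $\phi$ is a normal derivation.

Since $S=0$, the endomorphism $B=\phi+\phi^*$ vanishes on $\fa$. This means that $H(\fa,\bar\fb,\bar\fb)=0$. Consequently $T(\fb,\fb)\subset\fa^\perp=\fn$ and $T(\fa,\bar\fa)=0$, and $\ad\bar\fa$ preserves $\fb$. As $\phi$ is a derivation, $T(\fa,\fa)\subset\fa\cap\fn=0$.

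Thus $\fa\oplus\bar\fa$ is abelian. It is maximal abelian because it contains $V$ and equals $\ker\ad_V$. The root spaces of a compact Lie algebra are one-dimensional, and $\fn$ is $\ft$-invariant. A root is imaginary on $\ft$, so it is determined by its restriction to $\bar\fa$.
\end{proof}

\begin{prop}\label{prop:lee}
If $\sigma=0$ and $w=0$, then $\nabla\eta=0$.
\end{prop}

\begin{proof}
By \eqref{main}, $\nabla_{\bar k}T_{ij}^l=0$. So $\nabla_{\bar k}\eta=0$ and $\nabla_kV=0$, and we have to show that the symmetric form $h$ vanishes. From \eqref{comm} we get $\nabla_VT_{ij}^l=0$. Hence the whole torsion is parallel along $V$ and $\bar V$, and so are $V$, $\eta$, $\phi$ and their conjugates. Since $T(V,\bar V)=0$, the vector fields $V$ and $\bar V$ commute.

Let $x,y\in\fb$. We have $\nabla^2_{x,V}\eta=0$. By \eqref{ricci}, \eqref{R20} and $\psi=0$,
$$(\nabla_Vh)(x,y)=\eta\big((\nabla_yT)(V,x)\big)-h(\phi x,y)=-h(y,\phi x)-h(\phi x,y)=-2h(\phi x,y).$$
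The left-hand side is symmetric in $x,y$. Therefore $\nabla_Vh=\phi\cdot h$, where endomorphisms act on tensors as derivations.

Next apply \eqref{ricci} to $\eta$ in the directions $V,\bar e_k$. Both $\nabla^2_{V,\bar e_k}\eta$ and $\nabla_{T(V,\bar e_k)}\eta$ vanish. Also
$$\nabla^2_{\bar e_k,V}\eta_j=-(\nabla_{\bar k}V^r)h_{rj}=-C_j^k,\qquad\text{where } C_j^k:=\bar h^{kr}h_{rj}.$$
Hence $R(V,\bar e_k,e_j,\bar V)=-C_j^k$. By \eqref{sym} this says that $R(V,\bar V)=-C$ on $\fb$. In particular, for the Hermitian product on tensors,
$$\langle R(V,\bar V)\cdot h,h\rangle=2|C|^2 .$$

Consider the operators $D=\nabla_V-\phi\,\cdot$ and $\bar D=\nabla_{\bar V}+\phi^*\cdot$. They satisfy $V\langle a,b\rangle=\langle Da,b\rangle+\langle a,\bar Db\rangle$. Since $\phi$ is normal and parallel along $V$ and $\bar V$, we have $[D,\bar D]=R(V,\bar V)\,\cdot$. As $Dh=0$,
$$V\bar V|h|^2=V\langle\bar Dh,h\rangle=2|C|^2+|\bar Dh|^2 .$$
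The field $V$ is divergence-free, so integration gives $C=0$. Hence $h=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
If $n\le 2$, we take the product with a flat torus and reduce to $n=3$. An SKT metric satisfying \eqref{sym} is Gauduchon. So in all cases Propositions \ref{prop:S}, \ref{prop:sigma} and \ref{prop:lee} give $\sigma=0$ and $\nabla\eta=0$. For $x,y,z\in\fb$ set
$$U_z(x,y)=(\nabla_zT)(x,y)=-R(x,y)z,$$
where the second equality is \eqref{R20}. The cyclic sum of $U$ vanishes by \eqref{cyc}. It remains to prove that $U=0$.

We have $\nabla_{\bar k}\phi=0$. So the functions $\tr\phi^m$ are holomorphic, and the eigenvalues of $\phi$ are constant. Each spectral projection of the normal endomorphism $\phi$ is then a polynomial in $\phi$ with constant coefficients. It is thus parallel in the $(0,1)$-directions, and being self-adjoint it is parallel. Hence the eigenbundles $\fb_\lambda$ of $\phi$ are parallel. In particular so are $\fa=\fb_0$ and $\fn$.

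Let $x\in\fb_\lambda$, $y\in\fb_\mu$, $z\in\fb_\nu$. Differentiating $T(\fb_\lambda,\fb_\mu)\subset\fb_{\lambda+\mu}\cap\fn$ gives $U_z(x,y)\in\fb_{\lambda+\mu}\cap\fn$. Since the curvature preserves $\fb_\nu$, also $U_z(x,y)\in\fb_\nu$. So $U_z(x,y)=0$ unless $\nu=\lambda+\mu\ne0$. In particular $U_z=0$ for $z\in\fa$, and $U_z(\fa,\fa)=0$ for all $z$. If $\nu=\lambda+\mu$ with $\lambda,\mu\neq0$, then
$$U_z(x,y)=-U_x(y,z)-U_y(z,x)\in\fb_\nu\cap(\fb_\lambda+\fb_\mu)=0 .$$
Thus $U_z(\fn,\fn)=0$.

Now fix $x\in\fa$ and put $F_z=U_z(x,\cdot)$. As $U_x=0$, the cyclic identity gives $F_zy=F_yz$. For $x'\in\fa$ we have $[\ad_x,\ad_{\bar x'}]=0$ on $\fb$. Differentiate this in the direction $z$, using that $\fa$ is parallel and $\nabla_z\bT_j^{kl}=0$. We find that $F_z$ commutes with $\ad_{\bar x'}$. By Lemma \ref{lem:lie}, $F_z$ preserves each line $L_\alpha$.

Let $z\in L_\alpha$. If $y\in L_\beta$ with $\beta\ne\alpha$, then $F_zy=F_yz\in L_\alpha\cap L_\beta=0$. Also $F_z\fa=0$. So the eigenvalue of $F_z$ on $L_\alpha$ is $\tr F_z=h(z,x)=0$. Therefore $F_z=0$, and $U=0$. This proves \eqref{type} and, together with \eqref{main}, that $\nabla H=0$.
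\end{proof}

\begin{rem}\label{rem:surface}
On a surface $P=0$ and $H=\pm*\theta$, so $\nabla\theta=\nabla^{LC}\theta$. By Lemma \ref{lem:basic}, condition \eqref{sym} then says that the $J$-invariant part of the bilinear form $\nabla^{LC}\theta$ vanishes, while $\nabla H=0$ is the Vaisman condition.
\end{rem}

\section{Examples}\label{sect:examples}

Theorem A is not a local statement.

\begin{example}\rm
On $\mathbb C^2\setminus\mathbb R^2$ write $z=x+iy$ and $u=|y|$. The form $dd^cu$ is semipositive of rank one, and its kernel is the complex line through $y$. So
$$\omega=du\wedge d^cu+dd^cu$$
is an SKT metric. It is locally conformally K\"ahler, with $\theta=-du$ and $|\theta|=1$. Thus $dJ\theta=\theta\wedge J\theta-|\theta|^2\omega$. For a locally conformally K\"ahler metric this equation is equivalent to the vanishing of the $J$-invariant part of $\nabla^{LC}\theta$ (see the formula for $\nabla^{LC}(J\theta)$ in \cite[\S3]{mm}). By Remark \ref{rem:surface}, \eqref{sym} holds. The Lee field $-|y|^{-1}\sum y_j\partial_{y_j}$ is not holomorphic, so $\omega$ is not Vaisman.
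\end{example}

The two halves of the Bianchi identity cannot be interchanged.

\begin{example}\rm
Consider the nilpotent Lie algebra with unitary coframe $\varphi^1,\varphi^2,\varphi^3$ and
$$d\varphi^1=d\varphi^2=0,\qquad d\varphi^3=\varphi^{1\bar1}+\varphi^{2\bar2}+(1+i)\varphi^{1\bar2}.$$
The structure constants are rational, so the group has a compact quotient. The metric is SKT because $d\varphi^3\wedge d\bar\varphi^3=0$. Since $[Jx,Jy]=[x,y]$, the Bismut connection on invariant fields is $g(\nabla_xy,z)=-g([y,z],x)$. So $\nabla_{e_1}=\nabla_{e_2}=0$, and \eqref{type} holds.

On the other hand $e_3$ is parallel, and $\nabla_{\bar e_3}$ acts on $\langle e_1,e_2\rangle$ by a non-normal matrix, with rows $(1,1+i)$ and $(0,1)$. Hence $R(e_3,\bar e_3)\ne0$, while $R(\cdot,\cdot)e_3=0$. So \eqref{sym} fails.
\end{example}

\section{The Bismut K\"ahler-like condition and the pluriclosed flow}

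Let $\rho^B$ be the Ricci form of $\nabla$, normalized to be the usual Ricci form for K\"ahler metrics. The pluriclosed flow is
$$\partial_t\omega=-(\rho^B)^{1,1}.$$
On a compact manifold it has a unique maximal solution for each SKT initial metric \cite{st}. We shall use that an SKT metric with parallel torsion is Bismut K\"ahler-like \cite[Theorem 1]{zz}.

The following splitting is contained in the classification of Barbaro, Pediconi and Tardini \cite{bpt}, where the $N_a$ appear as Sasaki factors. We derive it from Lemma \ref{lem:lie} in the form that we need.

\begin{lemma}\label{lem:split}
The universal cover of a compact Bismut K\"ahler-like manifold is a Riemannian product $Y\times N_1\times\dots\times N_m\times G$ with the following properties.
\begin{enumerate}
\item $Y$ is a K\"ahler factor, and $\nabla$ is flat on $TG$.
\item Each $N_a$ is three-dimensional and has a $\nabla$-parallel unit vector field $\xi_a$. The plane $\xi_a^\perp\subset TN_a$ is $J$-invariant. If $\omega_a$ is the restriction of $\omega$ to it, then $d\xi_a^\flat=c_a\omega_a$ for a constant $c_a\neq0$.
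\item $H=\sum_a c_a\,\xi_a^\flat\wedge\omega_a+H_G$, where $H_G$ is a form on $G$.
\item $\rho^B=\rho^Y+\sum_ak_a\omega_a$, where $k_a$ is the sectional curvature of $\nabla$ on $\xi_a^\perp$. It is a function on $N_a$.
\end{enumerate}
Deck transformations preserve $TY$ and permute the triples $(\omega_a,c_a^2,k_a)$.
\end{lemma}

\begin{proof}
By Theorem A or \cite{zz} we have $\nabla H=0$ and $dH=0$, so $\sigma=0$ by \eqref{dH}. On the universal cover the holonomy group is connected. Hence the roots $\alpha$ and the lines $L_\alpha$ of Lemma \ref{lem:lie} are parallel. Let $\fk\subset\fa$ be the common kernel of the roots. Its orthogonal complement in $\fa$ is spanned by parallel fields.

The curvature preserves $\fk$ and each $L_\alpha$, and kills that complement. By the K\"ahler symmetries, a non-zero component $R_{i\bar jk\bar l}$ has all four indices in $\fk$ or all four in one $L_\alpha$. So the curvature form of $L_\alpha$ is, up to a universal constant, $k_\alpha\omega_\alpha$, where $\omega_\alpha$ is the restriction of $\omega$ to $L_\alpha\oplus\bar L_\alpha$.

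If $T(L_\alpha,L_\beta)=L_\gamma$, then $L_\gamma\cong L_\alpha\otimes L_\beta$ as bundles with connection. So $k_\gamma\omega_\gamma=k_\alpha\omega_\alpha+k_\beta\omega_\beta$, and all three coefficients vanish. If $\alpha$ occurs in no such triple, then $L_\alpha$ commutes with $L_\beta$ and $\bar L_\beta$ for all $\beta\neq\alpha$. In that case $L_\alpha$, $\bar L_\alpha$ and $T(L_\alpha,\bar L_\alpha)$ span the complexification of a three-dimensional simple ideal. We call these ideals $TN_1,\dots,TN_m$, and let $\xi_a$ be a unit vector in $TN_a\cap\ft$. Let $TY$ be the real part of the central ideal $\fk\oplus\bar\fk$, and let $TG$ be the orthogonal complement of all these ideals.

Since $\nabla^{LC}=\nabla-\frac12T$, a $\nabla$-parallel bundle of ideals is $\nabla^{LC}$-parallel. The de Rham theorem gives the product decomposition, and $H$ and $\nabla$ split accordingly. On $N_a$ the form $H$ is a non-zero constant multiple of the volume form, and $d\xi_a^\flat=\iota_{\xi_a}H$ because $\xi_a$ is parallel. This proves (1)--(4). The last claim holds because the construction is canonical.
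\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Apply Lemma \ref{lem:split} to $\omega_0$. We have $H^2=0$ on $Y$ and $H^2=2c_a^2g$ on $N_a$. The Riemannian Ricci tensor is that of $\nabla$ plus $\frac14H^2$, and $|H|$, $|H^2|$ are constant. Therefore
$$\langle\Ric,H^2\rangle=4\sum_ac_a^2k_a+\text{const},\qquad s=s_Y+2\sum_ak_a+\text{const},$$
where $s$ and $s_Y$ denote the scalar curvatures. The non-constant summands live on different factors. So (iii) holds if and only if every $k_a$ is constant, and this is the case if $s$ is constant.

Clearly (i) implies (ii).

Assume (ii). The metrics $\omega_{t_j}$ are SKT, so by Theorem A they have parallel torsion. Hence $|H_t|^2_{g_t}$ is constant on $X$ for $t=0$ and for $t=t_j$. Its time derivative at $t=0$ is then constant on $X$ too. At $t=0$ the form $\rho^B$ is closed and of type $(1,1)$, so $\partial_td\omega=0$ and $\partial_tH=0$. Also $\partial_tg=-k_ag$ on $\xi_a^\perp$, and the rest of $\partial_tg$ is supported on $TY$. Thus
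$$\partial_t|_{t=0}\,|H|^2=-3\langle\partial_tg,H^2\rangle=12\sum_ac_a^2k_a ,$$
and (iii) follows.

Assume (iii). The K\"ahler manifold $Y$ is complete with bounded curvature. By \cite{shi1,shi2} it has a K\"ahler--Ricci flow $\omega^Y_t$ with bounded curvature for a short time. By \cite{cz} this solution is unique among complete solutions with bounded curvature, so it is invariant under the holomorphic isometries of $\omega^Y_0$. Let $f_a(t)>0$ solve
$$f_a'=-k_a-c_a^2+\frac{c_a^2}{f_a},\qquad f_a(0)=1,$$
and define
$$\tilde\omega_t=\omega_0+(\omega^Y_t-\omega^Y_0)+\sum_a(f_a(t)-1)\,\omega_a .$$
These Hermitian metrics are invariant under deck transformations, so they descend to $X$.

Each $\omega_a$ is closed, so $d\tilde\omega_t=d\omega_0$ and the torsion form $H$ does not change. The metric is still a Riemannian product, it is unchanged on $G$, and $H|_{N_a}$ is still a constant multiple of the volume form. Hence $H$ is closed and parallel for the Bismut connection of $\tilde\omega_t$. So $\tilde\omega_t$ is Bismut K\"ahler-like.

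We compute its Ricci form. The field $\xi_a$ is still a Bismut-parallel unit field, hence Killing. Let $K_a$ be the Gauss curvature at time $0$ of the local quotient of $N_a$ by $\xi_a$. By O'Neill's formula, the Riemannian curvature of the plane $\xi_a^\perp$ at time $t$ is $K_a/f_a-\frac34c_a^2/f_a^2$. Its Bismut curvature is smaller by $\frac14c_a^2/f_a^2$, so it equals $K_a/f_a-c_a^2/f_a^2$. At $t=0$ this gives $K_a=k_a+c_a^2$. Therefore
$$\rho^B(\tilde\omega_t)=\rho(\omega^Y_t)+\sum_a\Big(k_a+c_a^2-\frac{c_a^2}{f_a}\Big)\omega_a=-\partial_t\tilde\omega_t .$$
By uniqueness, $\omega_t=\tilde\omega_t$ for small $t$. These metrics again satisfy (iii), since the curvatures just computed are constant in space.

The set of times at which $\omega_t$ is Bismut K\"ahler-like with $\langle\Ric,H^2\rangle$ constant is closed and contains $0$. By the above argument, whenever it contains $t_0$ it contains an interval $[t_0,t_0+\varepsilon)$. So it is all of $[0,t_{\max})$, which proves (i).
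\end{proof}

\end{document}
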